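\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^{n-1}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\tb}{\tilde b}
\newcommand{\bz}{\mathbf z}
\newcommand{\by}{\mathbf y}
\newcommand{\bW}{\mathbf W}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{\bf Asymptotic periodicity and the sharp super polyharmonic range for isolated singularities of the higher order Hardy-H\'enon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study nonnegative solutions of
$$(-\Delta)^m u=|x|^\alpha u^p\quad\text{in } B_1\setminus\{0\}\subset\R^n$$
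with a non-removable singularity, where $m\ge2$, $n>2m$, $\alpha>-2m$ and $1<p<\frac{n+2m}{n-2m}$. All of them are super polyharmonic near the origin if and only if $p\ge\frac{n+2+\alpha}{n+2-2m}$, and in that range we determine their blow-up rate. Above the Serrin exponent, and outside an explicit set of parameters adjacent to the Sobolev exponent, we show in every order that $|x|^{\frac{2m+\alpha}{p-1}}u$ approaches the dilations of a single radial profile, which is constant or periodic in $\ln|x|$. Away from the Hardy-Sobolev exponent the profile is an explicit constant if $m\le10$ or $n\ge\frac23m^2$. For $m=2$, and for $n\le 2m+4$, the excluded set is empty.
\end{abstract}

\section{Introduction}

This paper concerns the behavior near the origin of nonnegative solutions $u\in C^{2m}(B_1\setminus\{0\})$ of
\begin{equation}\label{eq}
(-\Delta)^m u=|x|^\alpha u^p\quad\text{in } B_1\setminus\{0\}\subset\R^n .
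\end{equation}
We assume throughout that $m$ is an integer and
\begin{equation}\label{standing}
m\ge2,\qquad n>2m,\qquad \alpha>-2m,\qquad 1<p<\frac{n+2m}{n-2m}.
\end{equation}
We call $u$ \emph{singular} if it has no continuous extension to the origin. Three exponents govern the problem:
$$p_0=\frac{n+2+\alpha}{n+2-2m}\ <\ p_C=\frac{n+\alpha}{n-2m}\ <\ p_S=\frac{n+2m+2\alpha}{n-2m}.$$
The last two are the Serrin and the Hardy-Sobolev exponents.

The second order theory is classical. Lions \cite{Lions} treated $p<p_C$ with $\alpha=0$, and Aviles \cite{Av} treated $p=p_C$. For $p_C<p<\frac{n+2}{n-2}$ and $p\ne p_S$, Gidas-Spruck \cite{GS} proved that singular solutions are asymptotic to the homogeneous radial solution. For the Yamabe equation, Caffarelli-Gidas-Spruck \cite{CGS} proved convergence to a profile that is periodic in $\ln|x|$; see also \cite{KMPS}.

For $m\ge2$, many results assume the super polyharmonic property
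\begin{equation}\label{SPH}
(-\Delta)^ku>0\quad\text{near the origin},\qquad 1\le k\le m-1 .
\end{equation}
This is the setting of Caristi-Mitidieri-Soranzo \cite{CMS} below $p_C$, of the asymptotic symmetry theorems of Jin-Xiong \cite{JX} and Li \cite{Li}, and of the work of Andrade-Wei \cite{AW} in order six. When $\alpha=0$, Yang \cite{Y1} obtained the Gidas-Spruck asymptotics for $m=2$ without \eqref{SPH}, and L\"u-Xu \cite{LX} settled $p=p_C$ in every order. At the Sobolev exponent, which we do not consider, \eqref{SPH} can fail \cite{WYY} (see also \cite{HLP}), and the global singular solutions were classified by Frank-K\"onig \cite{FK} and K\"onig \cite{Ko}.

The closest work is that of Huang-Li-Yang \cite{HLY}. They proved \eqref{SPH} for $p>p_C$ in every order, and two-sided bounds for $p>p_C$ when $m=2$. Their main theorem gives the exact limit of $|x|^{\frac{4+\alpha}{p-1}}u$ when
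\begin{equation}\label{old}
m=2,\qquad \alpha\le0,\qquad p_C<p<\frac{n+4+\alpha}{n-4},\qquad p\ne p_S .
\end{equation}
The last two results rest on a fourth order monotonicity formula. This leaves two questions.
\begin{itemize}
\item[(1)] For exactly which $p$ does \eqref{SPH} hold?
\item[(2)] How do singular solutions behave for general $m$, for $\alpha>0$, and at $p=p_S$?
\end{itemize}

Our first theorem answers (1) completely in the range \eqref{standing}.

\begin{thm}\label{T1}
If $p\ge p_0$, every singular solution of \eqref{eq} satisfies \eqref{SPH}. If $p<p_0$, there is a positive singular solution for which $(-\Delta)^{m-1}u$ changes sign in every neighborhood of the origin.
\end{thm}

To state the other results, put
$$b=\frac{2m+\alpha}{p-1},\qquad \tb=n-2m-b,\qquad L(s)=\prod_{j=0}^{m-1}(b+2j-s)(\tb+2j+s),\qquad A_0=L(0).$$

\begin{thm}\label{T2}
Let $u$ be a singular solution of \eqref{eq}.
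\begin{itemize}
\item[(i)] If $p_0\le p<p_C$, then $|x|^{n-2m}u(x)$ has a finite positive limit at the origin.
\item[(ii)] If $p=p_C$, then $|x|^{n-2m}\big(\ln\frac1{|x|}\big)^{\frac1{p-1}}u(x)\to\big(\frac{L'(0)}{p-1}\big)^{\frac1{p-1}}$.
\item[(iii)] If $p>p_C$, then $C^{-1}|x|^{-b}\le u(x)\le C|x|^{-b}$ near the origin.
\end{itemize}
\end{thm}

Part (ii) with $\alpha=0$ is contained in \cite{LX}. In case (iii) we write $w(t,\theta)=e^{bt}u(e^t\theta)$ with $\theta\in\Sn$. Radial solutions correspond to solutions of
\begin{equation}\label{ode}
L(\partial_t)W=W^p .
\end{equation}
Our two main theorems require at least one of the following conditions:
\begin{itemize}
\item[(H1)] $\alpha\le0$ and $p\le\frac{n+2m+\alpha}{n-2m}$;
\item[(H2)] $p<\frac{n+2m-2}{n-2m}$;
\item[(H3)] $|b-\tb|\le\max\{4,\ (n-2m)\sin\frac\pi m\}$.
\end{itemize}

\begin{thm}\label{T3}
Let $m\ge2$ be arbitrary, let $p>p_C$, and assume (H1), (H2) or (H3). For every singular solution $u$ there is a positive periodic solution $W$ of \eqref{ode}, possibly constant, such that
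$$\lim_{t\to-\infty}\ \inf_{s\in\R}\|w(t+\cdot,\cdot)-W(s+\cdot)\|_{C^{2m}([-R,R]\times\Sn)}=0\quad\text{for every }R>0.$$
If $p=p_S$, then (H1) holds automatically, and $W$ can be chosen so that
$$u(x)=(1+o(1))\,|x|^{-\frac{n-2m}2}\,W(\ln|x|)\quad\text{as }x\to0 .$$
\end{thm}

Every positive periodic solution of \eqref{ode} gives a singular solution. So, under these hypotheses, the Gidas-Spruck asymptotics hold for all singular solutions if and only if \eqref{ode} has no nonconstant positive periodic solution. We verify this in the following cases.

\begin{thm}\label{T4}
Let $p>p_C$ and $p\ne p_S$. Assume one of the following:
\begin{itemize}
\item[(a)] (H3) holds;
\item[(b)] (H1) holds and $m\le15$;
\item[(c)] (H1) or (H2) holds, and either $m\le10$ or $n\ge\frac23m^2$.
\end{itemize}
Then every singular solution satisfies
\begin{equation}\label{limit}
\lim_{x\to0}|x|^{\frac{2m+\alpha}{p-1}}u(x)=A_0^{\frac1{p-1}} .
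\end{equation}
\end{thm}

Since $|b-\tb|<n-2m$ for $p>p_C$, condition (H3) always holds when $m=2$ or $n\le2m+4$. The restrictions $\alpha\le0$ and $p<\frac{n+4+\alpha}{n-4}$ in \eqref{old} are therefore unnecessary.

\begin{cor}
If $m=2$ or $n\le2m+4$, then \eqref{limit} holds for all singular solutions in the whole range $p_C<p<\frac{n+2m}{n-2m}$, $p\neq p_S$.
\end{cor}

One would like Theorem \ref{T3} without (H1)--(H3), and we do not achieve this. The remaining parameters satisfy $m\ge3$, $n>2m+4$ and $\frac{n+2m-2}{n-2m}\le p<\frac{n+2m}{n-2m}$. There Theorems \ref{T1} and \ref{T2} hold, but we have not proved asymptotic radial symmetry. We also do not claim that the numerical bounds in Theorem \ref{T4} are optimal.

Under (H1) or (H2) we use no monotonicity formula. We show that the spherical mean of $w$ solves \eqref{ode} up to an exponentially small error. We then study its limit set with the discrete Lyapunov function of Mallet-Paret and Smith \cite{MS}. Their Poincar\'e-Bendixson theorem concerns exact orbits, so we prove the version needed here.

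Section \ref{S2} collects the tools. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S3}. Section \ref{S4} establishes asymptotic radial symmetry, and Section \ref{S5} contains the proofs of Theorems \ref{T3} and \ref{T4}.

\section{Preliminaries}\label{S2}

We start from the known upper bound.

\begin{pro}[{\cite[Theorem 1.1]{HLY}}]
Under \eqref{standing}, every nonnegative solution of \eqref{eq} satisfies $u(x)\le C|x|^{-b}$ in $B_{1/2}\setminus\{0\}$.
\end{pro}

After a dilation we may thus assume that $w$ is defined and bounded for $t\le2$. Put
$$a=\frac{n-2m}2,\qquad \delta=a-b=\tb-a .$$
The conditions $p\ge p_0$, $p>p_C$ and $p=p_S$ mean $\tb\ge-2$, $\tb>0$ and $\delta=0$, respectively. A bar denotes the mean over $\Sn$.

Equation \eqref{eq} becomes $\cP w=w^p$, where the elliptic operator $\cP$ is a polynomial in $\partial_t$ and $\Delta_\theta$. On spherical harmonics of degree $k$ it acts as $L_k(\partial_t)$, where
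$$L_k(s)=\prod_{j=0}^{m-1}(b+k+2j-s)(\tb+k+2j+s).$$
Since $w^{p-1}$ is bounded, interior $L^q$ estimates followed by Schauder estimates give
\begin{equation}\label{loc}
\|w\|_{C^{2m,1/2}([t-1,t+1]\times\Sn)}\le C\int_{t-2}^{t+2}\bar w\,ds,\qquad t\le0 .
\end{equation}
Let $\Omega$ be the set of $C^{2m}_{loc}$ limits of $w(t_i+\cdot,\cdot)$ with $t_i\to-\infty$. It is compact, connected and translation invariant. Its elements solve $\cP W=W^p$ on $\R\times\Sn$ and satisfy \eqref{loc} for all $t$. If $\tb\ge0$, expansion in spherical harmonics shows that
\begin{equation}\label{liou}
\cP z=0\ \text{ and }\ |z|\le C(e^{bt}+e^{-\tb t})\ \text{ on }\R\times\Sn\quad\Longrightarrow\quad z=c_1e^{bt}+c_2e^{-\tb t}.
\end{equation}

Let $\Gamma(x)=c_{n,m}|x|^{-2a}$ be the fundamental solution of $(-\Delta)^m$. For the rest of this section assume $\tb>0$. For bounded $g$, the unique bounded solution of $\cP z=g$ is
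\begin{equation}\label{K}
Kg(t,\theta)=c_{n,m}\int_\R\int_{\Sn}\frac{e^{-\delta h}\,g(t-h,\eta)}{(2\cosh h-2+|\theta-\eta|^2)^{a}}\,d\eta\,dh .
\end{equation}
In particular $W=K(W^p)$ for $W\in\Omega$. On harmonics of degree $k$, $K$ is convolution in $t$ with a kernel $K_k$. This kernel is the convolution of the $2m$ functions
$$e^{(b+k+2j)h}\mathbf 1_{h<0},\qquad e^{-(\tb+k+2j)h}\mathbf 1_{h>0},\qquad 0\le j\le m-1 .$$
Hence $0\le K_{k+1}\le K_k$, and $\int K_k(h)e^{-sh}dh=1/L_k(s)$ for $-\tb-k<s<b+k$.

Next we recall the sign count for cyclic systems \cite{MS}, with proofs of the facts we use. Let $r_0,\dots,r_{2m-1}$ be the roots of $L$. For a function $z(t)$ put $z_0=z$, $z_{i+1}=z_i'-r_iz_i$ and $\bz=(z_0,\dots,z_{2m-1})$. The equation
\begin{equation}\label{lin}
L(\partial_t)z=V(t)z,\qquad V>0\text{ continuous},
\end{equation}
says that $z_{2m}=(-1)^mVz_0$. For $\bz\ne0$, let $N^-(\bz)$ and $N^+(\bz)$ be the least and the greatest number of sign changes in
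$$(z_0,\dots,z_{2m-1},(-1)^mz_0)$$
that can be obtained by assigning signs to the zero coordinates of $\bz$. The function $N^-$ is lower semicontinuous and $N^+$ is upper semicontinuous. Moreover,
\begin{equation}\label{reg}
N^-(\bz)=N^+(\bz)\quad\Longrightarrow\quad(z,z')\ne(0,0).
\end{equation}
Time reversal exchanges $b$ with $\tb$, and $N^\pm$ with $2m-N^\mp$.

\begin{lem}\label{mono}
If $z\not\equiv0$ solves \eqref{lin} and $s<t$, then $N^+(\bz(t))\le N^-(\bz(s))$.
\end{lem}

\begin{proof}
We have $(e^{-r_it}z_i)'=e^{-r_it}z_{i+1}$. Fix $t_0$, start from a coordinate that is nonzero at $t_0$, and go down through the indices cyclically. Each $z_i$ that vanishes at $t_0$ has the strict sign of $z_{i+1}$ just after $t_0$, and the opposite sign just before. So the number of sign changes is $N^+(\bz(t_0))$ just before $t_0$ and $N^-(\bz(t_0))$ just after. The lemma follows.
\end{proof}

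\begin{lem}\label{dom}
Suppose that $C^{-1}\le V\le C$ and that $V$ is $C$-Lipschitz. There are $c,\eta>0$, depending only on $C$ and $L$, such that nontrivial solutions $z,y$ of \eqref{lin} on $[0,T]$ with $N^-(\bz(0))<N^+(\by(T))$ satisfy
$$\frac{|\bz(T)|}{|\bz(0)|}\ge ce^{\eta T}\frac{|\by(T)|}{|\by(0)|}.$$
\end{lem}

\begin{proof}
Let $k=N^-(\bz(0))$ and $\mathcal C=\{N^-\le k\}$, a closed cone in $\R^{2m}\setminus\{0\}$. The time-one solution operators form a compact family. By Lemma \ref{mono} they map $\mathcal C$ into a fixed closed symmetric cone $\mathcal C'$ contained in the interior of $\mathcal C$. Likewise, for $1\le t\le T-1$, $\by(t)$ lies in a fixed closed symmetric cone disjoint from $\mathcal C$.

For these $t$, let $\mu(t)$ be the largest number such that $\bz(t)+s\by(t)\in\mathcal C$ for all $|s|\le\mu(t)$. Then $\mu\asymp|\bz|/|\by|$. If $t\le T-2$ and $|s|\le\mu(t)$, the vector $\bz(t+1)+s\by(t+1)$ lies in $\mathcal C'$ and has length at least $c|\bz(t+1)|$. Hence $\mu(t+1)\ge\mu(t)+c'\mu(t+1)$, and iteration gives the claim.
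\end{proof}

When $V$ is $C^1$ and $T$-periodic, let $E_\mu$ be the real generalized eigenspace of solutions that belongs to the Floquet multipliers of modulus $e^{\mu T}$. We call $\mu$ an \emph{exponent} if $E_\mu\ne\{0\}$.

\begin{lem}\label{floq}
(i) For each exponent $\mu$ there is an integer $N(\mu)$ such that $N^\pm(\bz(t))=N(\mu)$ for all $z\in E_\mu\setminus\{0\}$ and all $t$. Moreover $\dim E_\mu\le2$, and $N(\mu)$ is nonincreasing in $\mu$.

(ii) If $V\equiv pA_0$ and $\mu\le0\le\mu'$ are distinct exponents, then $N(\mu)>N(\mu')$.
\end{lem}

\begin{proof}
(i) Suppose that $N^-(\bz(t_1))<N^+(\by(t_2))$ with $z,y\in E_\mu\setminus\{0\}$. Apply Lemma \ref{dom} to $z$ and $y(\cdot-jT)$ on $[t_1,t_2+jT]$. Both growth ratios are $e^{\mu jT}$ up to polynomial factors, which is a contradiction for large $j$. So $N(\mu)$ is well defined, and $\dim E_\mu\le2$ by \eqref{reg}.

Let $\mu_-$ and $\mu_+$ be the least and the greatest exponent present in a solution $z$. By semicontinuity,
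\begin{equation}\label{ends}
N^\pm(\bz(t))=N(\mu_-)\ \text{ for }t\ll0,\qquad N^\pm(\bz(t))=N(\mu_+)\ \text{ for }t\gg0 .
\end{equation}
Thus $N$ is nonincreasing by Lemma \ref{mono}.

(ii) Suppose that $N(\mu)=N(\mu')$. By \eqref{ends}, Lemma \ref{mono} and \eqref{reg}, we have $\dim(E_\mu\oplus E_{\mu'})\le2$. So $\mu$ and $\mu'$ are real roots of $L=pA_0$. For $z=e^{\mu t}$ the number of sign changes is the number of $r_i>\mu$. Hence no root of $L$ lies between $\mu$ and $\mu'$, and both belong to $(-\tb,b)$. On this interval $\ln L$ is concave, so $A_0=L(0)\ge pA_0$, which is false.
\end{proof}

\section{Blow-up rates and super polyharmonic properties}\label{S3}

Let $u$ be singular, $f=|x|^\alpha u^p$ and $U=\Gamma*(f\mathbf 1_{B_1})$.

\begin{lem}\label{rep}
Suppose that $f\in L^1(B_1)$ and $u=O(|x|^{-2a})$. Then $u=c_0\Gamma+U+u_1$ with $c_0\ge0$ and $u_1$ smooth in $B_1$, and \eqref{SPH} holds. If $u=o(|x|^{-2a})$, then $c_0=0$. Whenever $c_0=0$, we have
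\begin{equation}\label{J}
w(t,\theta)\asymp J(t):=\int_{-\infty}^0\min\{e^{b(t-s)},e^{-\tb(t-s)}\}\,\overline{w^p}(s)\,ds\quad\text{as }t\to-\infty,
\end{equation}
and no bound $w=O(e^{\gamma t})$ with $\gamma>0$ and $\gamma\ge-\tb$ can hold.
\end{lem}

\begin{proof}
Let $I(r)=c_{n,m}\int_{B_1}\max\{r,|y|\}^{-2a}f\,dy$, so that $J(t)$ is a constant multiple of $e^{bt}I(e^t)$. Note that $-\tb\le J'/J\le b$. The superharmonicity of $\Gamma$ and the triangle inequality give
$$\bar U(r)\le I(r)=o(r^{-2a}),\qquad U(x)\ge4^{-a}I(|x|).$$
The distribution $(-\Delta)^m(u-U)$ is supported at $0$. It stays bounded on test functions $\varphi(\cdot/r)$ as $r\to0$, because $\int_{B_r}|u-U|=O(r^{2m})$. So it is a multiple $c_0$ of the Dirac mass. Spherical means give the assertions on $c_0$.

For $1\le k\le m-1$, $(-\Delta)^k\Gamma$ is a positive multiple of $|x|^{-2a-2k}$. Hence $(-\Delta)^ku\ge c(c_0\Gamma+U)-C$ near $0$. This proves \eqref{SPH} if $c_0>0$.

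Let $c_0=0$. If $I$ were bounded, then $\bar u$ would be bounded near $0$, and so would $u$ by \eqref{loc}. Then $f\in L^q$ for some $q>\frac n{2m}$, so $U$ would be continuous and $u$ would not be singular. Thus $I(r)\to\infty$ as $r\to0$. This gives \eqref{SPH} and, with \eqref{loc}, also \eqref{J}.

Finally, suppose that $w=O(e^{\gamma t})$ with $\gamma$ as stated. If $p\gamma>b$, then $I$ is bounded. Otherwise \eqref{J} gives $w=O(e^{\gamma't})$ for every $\gamma'\in(\gamma,p\gamma)$. Finitely many such steps lead to a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2} (i) and (ii)]
(i) Here $\beta:=-\tb\in(0,2]$. Write $L(s)=(s-\beta)(s-\beta+2)L_*(s)$, and put $y=L_*(\partial_t)\bar w$ and $g=y'-\beta y$. Then $g$ is bounded and
$$g'+(2-\beta)g=\overline{w^p}\ge0 .$$
If $\beta<2$, this gives $g\ge0$. If $\beta=2$, it gives $\int_{-\infty}^0\overline{w^p}<\infty$. Then $g\to0$ at $-\infty$ by \eqref{loc}, and again $g\ge0$. Thus $y\le Ce^{\beta t}$ for $t\le0$.

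Each factor of $L_*(\partial_t)$ is $\partial_t+c$ with $c>0$, or $c-\partial_t$ with $c>\beta$. If $z$ is bounded and its image under such a factor is at most $Ce^{\beta t}$, then $z\le C'e^{\beta t}$: integrate from $-\infty$ in the first case and from $0$ in the second. So $\bar w\le Ce^{\beta t}$, and $w\le Ce^{\beta t}$ by \eqref{loc}. That is,
$$u\le C|x|^{-2a},\qquad f\le C|x|^{-n+(p-1)\beta}.$$
Lemma \ref{rep} applies, and its last assertion forces $c_0>0$. The bound on $f$ gives $U=o(|x|^{-2a})$, which proves (i).

(ii) The argument is essentially that of \cite[Proposition 3.1]{LX}. Here $\tb=0$. Write $L(s)=sL_\circ(s)$ and $y=L_\circ(\partial_t)\bar w$. Since $y$ is bounded and $y'=\overline{w^p}$, we get $f\in L^1(B_1)$, and $w\to0$ by \eqref{loc}. So Lemma \ref{rep} applies with $c_0=0$.

From $J''=bJ'-b\,\overline{w^p}$, the function $q=J'/J\in[0,b]$ satisfies $q'=q(b-q)+o(1)$. Hence $q\to0$ or $q\to b$ as $t\to-\infty$. The second case would give $w=O(e^{bt/2})$, so $q\to0$. By \eqref{J}, \eqref{loc} and \eqref{liou}, $w(t+\cdot,\cdot)/\bar w(t)\to1$ in $C^{2m}_{loc}$. Therefore $y\sim L'(0)\bar w$ and $y'\sim(y/L'(0))^p$. Integrating $(y^{1-p})'$ gives $w^{p-1}\sim L'(0)/((p-1)|t|)$.
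\end{proof}

For part (iii) we need a decay lemma.

\begin{lem}\label{decay}
Let $\tb>0$ and $\gamma\in(-\tb,b)\setminus\{0\}$. There is $\varepsilon_0>0$ with the following property. If $y\ge0$ is bounded on $\R$, and $y\le\varepsilon_0$ and $y\le K_0*y^p+Ce^{\gamma t}$ on a half-line $\{\gamma(t-t_0)\le0\}$, then $y\le C'e^{\gamma t}$.
\end{lem}

\begin{proof}
Off the half-line, $e^{\gamma t}$ is bounded below. So $y\le\varepsilon_0^{p-1}K_0*y+C_1e^{\gamma t}$ on all of $\R$. Choose $\varepsilon_0^{p-1}<\min\{L(0),L(\gamma)\}$ and iterate.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2} (iii)]
Now $\tb>0$, and Lemma \ref{rep} applies with $c_0=0$. By \eqref{J}, when $t$ and $t+h$ are very negative,
\begin{equation}\label{har}
w(t,\theta)\ge c\,\bar w(t),\qquad w(t+h,\theta)\le C(e^{bh}+e^{-\tb h})\,\bar w(t).
\end{equation}
Also $w=K(w^p\mathbf 1_{t<0})+O(e^{bt})$. If $\bar w\to0$, Lemma \ref{decay} applied to $\mathbf 1_{t<0}\max_\theta w$ gives $w=O(e^{bt/2})$, which Lemma \ref{rep} excludes. It remains to rule out $\liminf\bar w=0<\limsup\bar w$.

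\emph{Case 1: $\delta\ne0$.} Fix a small $\varepsilon>0$. There are intervals tending to $-\infty$ on which $\bar w\le\varepsilon$, with equality at the endpoints, and on which $\min\bar w\to0$. Their lengths tend to infinity by \eqref{har}. Translate $w$ to the left endpoints if $\delta>0$, and to the right endpoints if $\delta<0$. We obtain $W\in\Omega$ with $W\not\equiv0$ and $W\le C\varepsilon$ for $\delta t\ge0$.

Lemma \ref{decay} with $\gamma=-a\operatorname{sgn}\delta$ gives $W\le Ce^{-a|t|}$ for $\delta t\ge0$. Since $|\delta|<a$, the function $v=e^{\delta t}W$ decays exponentially at both ends, and so do its derivatives by \eqref{loc}. It solves $\cP^0v=e^{-(p-1)\delta t}v^p$. Here $\cP^0=e^{\delta t}\cP e^{-\delta t}$ is symmetric, because its symbols $\prod_j((a+k+2j)^2-s^2)$ are even. Hence
$$0=\int_{\R\times\Sn}v_t\,\cP^0v=\frac{(p-1)\delta}{p+1}\int_{\R\times\Sn}e^{-(p-1)\delta t}v^{p+1},$$
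a contradiction.

\emph{Case 2: $\delta=0$.} We use the neck argument of \cite{KMPS,JX,HLY}. Write $\cP=\sum c_{il}\partial_t^{2i}\Delta_\theta^l$ and define
$$Q[z]=\frac12\int_{\Sn}\Big(\sum_lc_{0l}\,z\,\Delta^l_\theta z+\sum_{i\ge1,\,l}c_{il}\sum_{r=1}^{2i-1}(-1)^{r-1}\partial_t^rz\;\partial_t^{2i-r}\Delta_\theta^lz\Big).$$
Then $\frac d{dt}Q[z]=\int_{\Sn}z_t\cP z$. So
\begin{equation}\label{H}
H=Q[w]-\frac1{p+1}\int_{\Sn}w^{p+1}
\end{equation}
is constant for $t\ll0$. Choose local minimum points $t_i\to-\infty$ of $\bar w$ with $\bar w(t_i)\to0$. By \eqref{har}, \eqref{loc} and \eqref{liou}, $w(t_i+\cdot,\cdot)/\bar w(t_i)\to\cosh at$ in $C^{2m}_{loc}$. At $t=0$ the definition of $Q$ gives $Q[\cosh st]=|\Sn|\big(\frac12L(s)-\frac14sL'(s)\big)$. As $a$ is a simple root of $L$,
$$H/\bar w(t_i)^2\to-\tfrac14|\Sn|\,aL'(a)\ne0 .$$
This is impossible for a constant $H$, since $\bar w(t_i)\to0$.
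\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
For $p\ge p_0$ we have just verified the hypotheses of Lemma \ref{rep}, so \eqref{SPH} holds.

Let $p<p_0$, so that $\kappa:=(p-1)(b-2a-2)>0$. For small $\varepsilon>0$ the function $u_0=-\Delta\Gamma+\varepsilon\partial_1\partial_2\Gamma$ is comparable to $|x|^{-2a-2}$, and $|x|^\alpha u_0^{p-1}\asymp|x|^{\kappa-2m}$. Fix $\sigma\in(1,2)$ with $\sigma>2-\kappa$. Using a kernel of the type employed in \cite{GMT}, put
$$\mathcal Gg(x)=\int_{B_r}\big[\Gamma(x-y)-\Gamma(x)+y\cdot\nabla\Gamma(x)\big]g(y)\,dy .$$
If $|g|\le|y|^{-n-\sigma}$, then $(-\Delta)^m\mathcal Gg=g$ in $B_r\setminus\{0\}$. By scaling,
$$|\mathcal Gg|\le C|x|^{-2a-\sigma},\qquad |\Delta^{m-1}\mathcal Gg|\le C|x|^{2-n-\sigma},$$
with $C$ independent of $r$.

Consider $\varphi\mapsto\mathcal G(|y|^\alpha(u_0+\varphi)^p)$ on the continuous functions with norm $\sup_{B_r\setminus\{0\}}|x|^{2a+\sigma}|\varphi|\le1$. For small $r$, its values have norm $O(r^{\kappa+\sigma-2})$ and its Lipschitz constant is $O(r^\kappa)$. So it has a fixed point $\varphi$. Then $u=u_0+\varphi$ is a positive singular solution in $B_r\setminus\{0\}$, and
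$$(-\Delta)^{m-1}u=c\,x_1x_2|x|^{-n-2}+o(|x|^{-n}),\qquad c\ne0 .$$
A dilation gives a solution in $B_1\setminus\{0\}$.
\end{proof}

\section{Asymptotic radial symmetry}\label{S4}

From now on $p>p_C$ and $u$ is singular. By Theorem \ref{T2}, the elements of $\Omega$ lie between two positive constants. Note that (H1) is equivalent to
\begin{equation}\label{H1}
(p-1)(a+|\delta|)\le2m .
\end{equation}
In particular it holds when $\delta=0$.

Under (H1), the radial symmetry of global solutions is a theorem of Yang \cite{Y2}. We give an argument that also covers the other cases. It is a two-point form of the integral method of moving spheres \cite{LYY}.

Identify $(t,\theta)$ with $x=e^t\theta$. For $\lambda>0$ define $d_\lambda\ge0$ by
$$4\sinh^2\frac{d_\lambda(x,y)}2=\frac{(|x|-|y|)^2+\lambda^{-2}|x-y|^2}{|x||y|}.$$
Then $d_\lambda\ge d_\infty:=\big|\ln|x|-\ln|y|\big|$, and the convexity of $\sinh^2$ gives
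\begin{equation}\label{conv}
\vartheta d_\lambda+(1-\vartheta)d_\infty\le d_{\lambda/\sqrt\vartheta},\qquad 0<\vartheta<1 .
\end{equation}
Let $\cS(\gamma,\lambda)$ be the class of positive functions with $g(y)\le e^{\gamma d_\lambda(x,y)}g(x)$ for all $x,y$. Let $\cS'(\gamma,\lambda)$ be the class in which this is required only for $|x|=|y|$. Denote by $G$ the operator \eqref{K} without the factor $e^{-\delta h}$.

\begin{lem}\label{refl}
(i) If $g\in\cS(n-a,\lambda)$ and $Gg$ is finite, then $Gg\in\cS(a,\lambda)$.

(ii) If $g\in\cS'(n-1-a,\lambda)$ is bounded, then $Kg\in\cS'(a,\lambda)$.
\end{lem}

\begin{proof}
Let $|z|^2=1+\lambda^2$, $\rho_x=\lambda^2/|x-z|^2$ and $x^*=z+\rho_x(x-z)$. This inversion preserves $\Sn$. Let either $M=\R^n$, $N=n$, $c=0$, or $M=\Sn$, $N=n-1$, $c\ge0$. Put $F(s)=s^{-a}$ and
$$T\varphi(x)=\int_MF(c+|x-y|^2)\varphi(y)\,dy,\qquad \varphi^*(y)=\rho_y^{N-a}\varphi(y^*),\qquad D=M\cap\{\rho<1\}.$$
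We claim that
\begin{equation}\label{claim}
\varphi\ge\varphi^*\ge0\ \text{ in }D\quad\Longrightarrow\quad T\varphi(x)\ge\rho_x^a\,T\varphi(x^*)\ \text{ in }D .
\end{equation}
For $x,y\in D$ let $s=|x-y|^2$ and $s'=|x^*-y|^2/\rho_x=|x-y^*|^2/\rho_y$. Then $s'\ge s$. A change of variables gives $T\varphi(x)-\rho_x^aT\varphi(x^*)=\int_D(k_1\varphi-k_2\varphi^*)\,dy$, where
$$k_1=F(c+s)-F\Big(\frac c{\rho_x}+s'\Big),\qquad k_2=F\Big(\frac c{\rho_x\rho_y}+s\Big)-F\Big(\frac c{\rho_y}+s'\Big).$$
Since $F$ is decreasing and convex,
$$k_1\ge F(c+s)-F(c+s')\ge F\Big(\frac c{\rho_y}+s\Big)-F\Big(\frac c{\rho_y}+s'\Big)\ge\max\{k_2,0\}.$$
This proves \eqref{claim}. The identities $\rho_x|x-x^*|^2=\lambda^2(1-\rho_x)^2$ and $|x^*|^2=\rho_x|x|^2+1-\rho_x$ give
\begin{equation}\label{dist}
e^{d_\lambda(x,x^*)}=\frac{|x^*|}{\rho_x|x|}\qquad\text{when }\rho_x<1 .
\end{equation}

For (i), take $\varphi=|x|^{a-n}g$, so that $Gg=c_{n,m}|x|^aT\varphi$. By \eqref{dist}, $\varphi\ge\varphi^*$ in $D$. So \eqref{claim} gives $Gg(x^*)\le e^{ad_\lambda(x,x^*)}Gg(x)$. Up to a dilation, every pair $x\ne y$ has the form $(x,x^*)$ with $x\in D$. Indeed, as $z$ moves along the ray that starts at $y$ and points away from $x$, the ratio $|z-x||z-y|/|z|^2$ takes the value $\lambda^2/(1+\lambda^2)$.

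For (ii), every pair of distinct points of $\Sn$ has the form $(x,x^*)$ with $x\in D$: take $z$ on the same ray with $|z|^2=1+\lambda^2$. Apply \eqref{claim} and \eqref{dist} with $c=2\cosh h-2$ and $\varphi=g(t-h,\cdot)$, and integrate in $h$.
\end{proof}

\begin{pro}\label{rad}
Let $W\in\Omega$. If (H1) or (H2) holds, or if $W$ is independent of $t$, then $W$ is independent of $\theta$.
\end{pro}

\begin{proof}
The function $\ln W$ is bounded and Lipschitz on the cylinder. So $W\in\cS(a-|\delta|,\lambda)$ for small $\lambda$. In each case we show that membership in a suitable class improves from $\lambda$ to $\lambda'=\lambda/\sqrt\vartheta$, with $\vartheta<1$ fixed. Iteration then gives the result, because $d_\lambda(x,y)\to0$ as $\lambda\to\infty$ when $|x|=|y|$.

Under (H1), let $\vartheta=\frac{pa}{n-a}$, which is less than $1$ by \eqref{standing}. The function $v=e^{\delta t}W$ satisfies $v=Gg$ with $g=e^{-(p-1)\delta t}v^p$. By \eqref{H1}, $(p-1)|\delta|\le(n-a)(1-\vartheta)$. If $v\in\cS(a,\lambda)$, then \eqref{conv} gives $g\in\cS(n-a,\lambda')$, and so $v\in\cS(a,\lambda')$.

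Under (H2), let $\vartheta=\frac{pa}{n-1-a}<1$. If $W\in\cS'(a,\lambda)$, then $W^p\in\cS'(n-1-a,\lambda')$, and so $W=K(W^p)\in\cS'(a,\lambda')$.

Finally let $W$ be independent of $t$, and let $\vartheta=\frac{pa}{n-a}$. On functions of $\theta$ alone the classes $\cS$ and $\cS'$ agree. On such functions $K=RG$, where $R$ multiplies harmonics of degree $k$ by
$$\prod_{j=0}^{m-1}\Big(1+\frac{\delta^2}{(b+k+2j)(\tb+k+2j)}\Big).$$
The multiplier $(c+k)^{-1}=\int_0^1r^{c-1}r^k\,dr$ is a positive combination of Poisson kernels. So $R$ is positive and commutes with rotations. For any $\theta,\theta'$ there is a rotation that sends $\theta$ to $\theta'$ and moves no point of $\Sn$ by more than $|\theta-\theta'|$. Hence $R$ preserves each class $\cS'(\gamma,\lambda)$. If $W\in\cS(a,\lambda)$, then $W^p\in\cS(n-a,\lambda')$, and so $W=RG(W^p)\in\cS(a,\lambda')$.
\end{proof}

Under (H3) there is a dissipation estimate, which plays the role of the monotonicity formula in \cite{Y1,HLY}.

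\begin{pro}\label{diss}
If (H3) holds and $\delta\ne0$, then \eqref{limit} holds, and $\Omega=\{A_0^{1/(p-1)}\}$.
\end{pro}

\begin{proof}
For $\omega>0$ the argument of $L_k(i\omega)$ is $-\phi_k\operatorname{sgn}\delta$, where
$$\phi_k=\sum_{j=0}^{m-1}\int_{a+k+2j-|\delta|}^{a+k+2j+|\delta|}\frac{\omega\,ds}{s^2+\omega^2}.$$
For $0<x<y$ we have $\int_x^y\frac{\omega\,ds}{s^2+\omega^2}\le\arcsin\frac{y-x}{y+x}$. If $|\delta|\le2$, the intervals of integration cover almost every point at most twice, so $\phi_k\le2\arcsin\frac{m-1+|\delta|}{m-1+a}<\pi$. If $|\delta|\le a\sin\frac\pi m$, then $\phi_k\le\sum_j\arcsin\frac{|\delta|}{a+2j}<\pi$. In both cases $\sin\phi_k\ge c\phi_k$, uniformly in $k$ and $\omega$.

The factor $j=0$ of $L_k(i\omega)$ has imaginary part $-2\delta\omega$, and the other factors have modulus at least $1$. It follows that $-\operatorname{sgn}(\delta)\,\omega\im L_k(i\omega)\ge c\,\omega^2$. By Plancherel's theorem,
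$$\Big|\int z_t\,\cP z\Big|\ge c\int z_t^2\qquad\text{for }z\in C^{2m}_c(\R\times\Sn).$$
Take $z=\chi(t)w$, with a cutoff $\chi$ that equals $1$ on $[-T,-1]$ and is supported in $[-T-1,0]$. Since $w_t\cP w=\partial_t(w^{p+1})/(p+1)$, the left side is bounded independently of $T$. So $\int_{t<-1}w_t^2<\infty$, and every $W\in\Omega$ is independent of $t$. By Proposition \ref{rad} it is a positive constant, which must be $A_0^{1/(p-1)}$.
\end{proof}

\begin{pro}\label{rate}
Under (H1) or (H2), $L(\partial_t)\bar w=\bar w^p+O(e^{\varepsilon t})$ as $t\to-\infty$, for some $\varepsilon>0$.
\end{pro}

\begin{proof}
\emph{Step 1.} For $W\in\Omega$ put $V=pW^{p-1}$. We find $\vartheta<1$ and a function $Y(t)$, lying between two positive constants, with
\begin{equation}\label{super}
K_1*(VY)\le\vartheta Y .
\end{equation}

Assume (H2), and put $\xi=\theta\cdot\eta$ and $D=\cosh h-\xi\ge1-\xi$. Integration by parts in $\eta\in\Sn$ gives
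$$(n-1)\int\xi D^{-a}=a\int(1-\xi^2)D^{-a-1}\le a\int(1+\xi)D^{-a}.$$
So $K_1\le\frac a{n-1-a}K_0$, and $Y=W$ satisfies \eqref{super}.

Assume (H1). We use the Jacobi fields generated by translations and their Kelvin transforms, which also serve as comparison functions in \cite{Ko}. Let $Y_+=bW-W'$ and $Y_-=\tb W+W'$. Each is the convolution of $W^p$ with $2m-1$ of the factors of $K_0$, so each lies between two positive constants. From $L_1(s-1)(b-s)=L(s)(b+2m-s)$ and its mirror image,
\begin{align*}
Y_+&=(e^{h}K_1)*\big(VY_++[2m-(p-1)b]\,W^p\big),\\
Y_-&=(e^{-h}K_1)*\big(VY_-+[2m-(p-1)\tb]\,W^p\big).
\end{align*}
The two brackets are nonnegative by \eqref{H1}, and their sum is positive by \eqref{standing}. The Cauchy-Schwarz inequality gives \eqref{super} for $Y=\sqrt{Y_+Y_-}$.

\emph{Step 2.} Let $\zeta(t)=\|w(t,\cdot)-\bar w(t)\|_{L^2(\Sn)}$. We claim that for some $T$,
$$\zeta(t)\le\tfrac12\sup_{|s-t|\le T}\zeta(s)\quad\text{for all }t\ll0 .$$
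Iterating this gives $\zeta=O(e^{\varepsilon t})$. The proposition then follows from $L(\partial_t)\bar w=\overline{w^p}=\bar w^p+O(\zeta)$.

If the claim is false, it fails for $T=i$ at some $t_i\le-2i$. The functions $z_i=(w-\bar w)(t_i+\cdot,\cdot)/\zeta(t_i)$ solve $\cP z_i=V_iz_i-\overline{V_iz_i}$. By Proposition \ref{rad}, along a subsequence $V_i\to V=pW^{p-1}$ for some $W\in\Omega$. The $z_i$ are bounded in $H^{2m}_{loc}$. So a subsequence converges to a solution of $\cP z=Vz$ with
$$\bar z=0,\qquad \|z(0,\cdot)\|_{L^2}=1,\qquad \|z(t,\cdot)\|_{L^2}\le2 .$$
Each spherical harmonic coefficient $\psi$ of $z$ is bounded and satisfies $\psi=K_k*(V\psi)$ for some $k\ge1$. Since $K_k\le K_1$, \eqref{super} gives $\sup|\psi|/Y\le\vartheta\sup|\psi|/Y$. Thus $z=0$, a contradiction.
\end{proof}

\section{Classification and asymptotic behavior}\label{S5}

The next proposition holds for all $b,\tb>0$ and $p>1$. Since time reversal exchanges $b$ and $\tb$, we may state it for $t\to+\infty$. Put $W_0=A_0^{1/(p-1)}$.

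\begin{pro}\label{PB}
Suppose that $L(\partial_t)y=y^p+O(e^{-\varepsilon t})$ on $[0,\infty)$, that $\inf y>0$, and that $\by$ is bounded. Then the set $\Omega$ of limits of $y(t+\cdot)$ as $t\to+\infty$ consists of the translates of one periodic solution of \eqref{ode}, possibly constant. If $b=\tb$, then $y-W\to0$ for some $W\in\Omega$.
\end{pro}

\begin{proof}
Identify $W\in\Omega$ with $\bW=\bW(0)\in\R^{2m}$, and let $\Phi_T$ be the flow of \eqref{ode}. The set $\Omega$ is compact, connected and invariant. We may assume that $\Omega\ne\{W_0\}$. Derivatives and differences of elements of $\Omega$ solve equations of the form \eqref{lin}.

\emph{Step 1: two trapping principles.} Let $X$ be $\Omega$ or $\Omega\times\Omega$, and let $T\ne0$. We claim:
\begin{itemize}
\item[(A)] A closed set $\mathcal U\subset X$ that $\Phi_T$ maps into its relative interior is empty or equals $X$.
\end{itemize}
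This is a form of the chain recurrence of limit sets; see \cite{MST}. Let $T>0$. Every point of $\Omega$ is a limit of $\by(t_i)$ with $t_{i+1}-t_i\in T\mathbb N$, as one sees by making the times converge modulo $T$. Replace the points $\by(t_i+jT)$ between $t_i$ and $t_{i+1}$ by nearest points of $\Omega$. This shows that every point of $\Omega$ lies on a closed $\eta$-pseudo-orbit of $\Phi_T$ in $\Omega$, for every $\eta>0$. The same holds in $\Omega\times\Omega$, by passing to a common length, and for $T<0$, by reversal. For small $\eta$, a pseudo-orbit that starts in $\mathcal U$ stays in the interior of $\mathcal U$ afterwards. So $\mathcal U$ is open, and (A) follows from connectedness.

We deduce a second principle.
\begin{itemize}
\item[(B)] Let $T>0$. Suppose that $|\bz(T)|\ge3|\bz(0)|$ whenever $z$ solves the linearization of \eqref{ode} at an element of $\Omega$ and $N^-(\bz(0))<k$. Then $N^-(\bW_1-\bW_2)\ge k$ for all distinct $W_1,W_2\in\Omega$. If $W_0\in\Omega$ and the hypothesis is known only at $W_0$, the conclusion holds with $W_2=W_0$.
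\end{itemize}
To see this, consider the pairs with $N^-(\bW_1-\bW_2)<k$ and $|\bW_1-\bW_2|\ge\eta$. By continuity, $\Phi_T$ at least doubles the distance of those pairs whose distance is below a fixed threshold. It keeps the distance of the other pairs bounded below. By Lemma \ref{mono}, for small $\eta$ this closed set is mapped into its interior. It misses the diagonal, so it is empty by (A). For the second assertion, argue in $\Omega$ with $W_2=W_0$.

Both principles also hold after time reversal.

\emph{Step 2: the equilibrium.} Suppose that $W_0\in\Omega$, and consider the exponents for $V\equiv pA_0$. Put
$$k_s=\min_{\mu\le0}N(\mu),\qquad k_u=\max_{\mu\ge0}N(\mu),$$
with $\min\emptyset=2m+1$ and $\max\emptyset=-1$. By \eqref{ends} and Lemma \ref{mono}, the closed cone $\{N^-<k_s\}$ misses $\bigoplus_{\mu\le0}E_\mu$. So it is uniformly expanded for large $T$. By (B) and its reverse,
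$$k_s\le N^-(\bW-\bW_0)\le N^+(\bW-\bW_0)\le k_u\qquad\text{for }W\in\Omega\setminus\{W_0\}.$$
By Lemma \ref{floq} (ii), this is possible only if $0$ is an exponent and $k_s=k_u=N(0)=:k_0$. Since $L(0)\ne pA_0$, the space $E_0$ is spanned by $\cos\omega t$ and $\sin\omega t$ for some $\omega>0$.

Let $W\to W_0$ in $\Omega\setminus\{W_0\}$. Any $C^{2m}_{loc}$ limit $z$ of $(W-W_0)/|\bW-\bW_0|$ is a nontrivial solution of the linearized equation. It satisfies $N^-(\bz(t))\le k_0\le N^+(\bz(t))$ for all $t$. By \eqref{ends} and Lemma \ref{floq} (ii), $z\in E_0$. Consequently, for $W\in\Omega\setminus\{W_0\}$ close to $W_0$:
\begin{itemize}
\item $N^\pm(\bW')=k_0$;
\item $|\bW'(2\pi/\omega)|=(1+o(1))|\bW'(0)|$;
\item $W''=-\omega^2(W-W_0)+o(|W-W_0|+|W'|)$, so the curve $(W,W')$ turns around $(W_0,0)$ with angular speed bounded below.
\end{itemize}

\emph{Step 3: $\Omega$ is planar.} First, $N^\pm(\bW')$ equals a single integer $k_0$ on $\Omega\setminus\{W_0\}$. If $W_0\notin\Omega$, this follows from Lemma \ref{mono} and (A) applied to the sets $\{N^-(\bW')\le k\}$. If $W_0\in\Omega$, the sets $\{N^-(\bW')<k_0\}$ and $\{N^+(\bW')>k_0\}$ avoid a neighborhood of $W_0$. They are therefore closed, and empty by (A).

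Let $\eta$ be as in Lemma \ref{dom}. We have $|\bW'(T)|\ge ce^{-\eta T/2}|\bW'(0)|$ for all $W\in\Omega$ and $T\ge0$. Indeed, $|\bW'|$ is bounded above and below away from $W_0$, and near $W_0$ we iterate the second conclusion of Step 2.

Now apply Lemma \ref{dom} with $W'$ as the second solution. It gives the hypothesis of (B), with $k=k_0$ and $T$ large, at every $W\ne W_0$. If $W_0\in\Omega$, the hypothesis also holds there by continuity. By (B) and its reverse, $N^\pm(\bW_1-\bW_2)=k_0$ for all distinct $W_1,W_2\in\Omega$. By \eqref{reg}, the map
$$\Pi(W)=(W(0),W'(0))$$
is a homeomorphism from $\Omega$ onto a subset of the plane, and the velocity $(W',W'')$ vanishes only at $W_0$.

\emph{Step 4: all orbits are periodic.} Call a segment in the plane a \emph{transversal} if all projected orbits of $\Omega$ that meet it cross it transversally in the same direction. There is a transversal through every point of $\Pi(\Omega\setminus\{W_0\})$. If $W_0\in\Omega$, then $(W_0,W_0+\eta')\times\{0\}$ is a transversal for small $\eta'$.

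No orbit meets a transversal at two different points. Otherwise take consecutive crossings at different points, at times $t_1<t_2$. The arc between them and the segment joining them form a Jordan curve. Let $D$ be the component of its complement that orbits enter through the segment. Since $\Pi$ is injective, no orbit crosses the arc. Our orbit enters $D$ after $t_2$ and lies outside $\overline D$ just before $t_1$. So $\Pi^{-1}(\overline D)$ contradicts (A) for $T>t_2-t_1$.

Let $W\in\Omega\setminus\{W_0\}$. If its forward limit set contains a point other than $W_0$, then its orbit crosses a transversal through that point infinitely often. If $W$ tends to $W_0$, then by Step 2 it crosses $(W_0,W_0+\eta')\times\{0\}$ infinitely often. All crossings occur at the same point, so $W$ is periodic.

\emph{Step 5: there is only one orbit.} Fix a nonconstant periodic orbit $\mathcal O\subset\Omega$ and a point $\xi\in\mathcal O$ at which $W'\ne0$. Let $\mathcal H\subset\R^{2m}$ be the hyperplane that projects onto the line of a transversal through $\Pi(\xi)$. Let $F$ be the real analytic return map on $\mathcal H$ near $\xi$. By Step 4, all points of $\Omega\cap\mathcal H$ near $\xi$ are fixed by $F$. By Lemma \ref{floq} (i), $DF(\xi)$ has at most one eigenvalue on the unit circle, counted with multiplicity.

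Suppose that $\xi$ is not an isolated fixed point. We show that then $y-W\to0$ for some periodic solution $W$, by an argument of the type used in \cite{HR}. By Lyapunov-Schmidt reduction and analyticity, the fixed points near $\xi$ form a smooth curve. Choose coordinates $(x,v)\in\R\times\R^{2m-2}$ centered at $\xi$ in which this curve is $\{v=0\}$. Then
$$F(x,v)=\big(x+O(|v|),\ Av+o(1)|v|\big)\quad\text{as }(x,v)\to0,$$
and the matrix $A$ is hyperbolic.

Start at a late time $t_0$ at which $\by(t_0)\in\mathcal H$ is very close to $\xi$. Let $(x_j,v_j)=\by(t_j)$ be the successive returns. As long as they remain in a fixed small ball, they follow $F$ up to errors $O(e^{-\varepsilon t_j})$. Summing forward in the stable directions of $A$ and backward in the unstable ones gives
\begin{equation}\label{sum}
\sum_{j=i}^{l}|v_j|+\sum_{j=i}^{l-1}|x_{j+1}-x_j|\le C\big(|v_i|+|v_l|+e^{-\varepsilon t_i}\big)
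\end{equation}
up to the first exit from the ball. Since $\by(t)$ approaches $\Omega$, all these $|v_j|$ are uniformly small when $t_0$ is large. So the returns never leave the ball, and $v_j\to0$.

Letting $l\to\infty$ in \eqref{sum}, we see that $s_i=\sum_{j\ge i}(|v_j|+e^{-\varepsilon t_j})$ satisfies $s_i\le C(s_i-s_{i+1})$. So it decays geometrically. Hence $(x_j,v_j)$ converges geometrically to a fixed point, and $t_{j+1}-t_j$ converges geometrically to its period. Therefore $\by-\bW\to0$ for a periodic solution $W$, and $\Omega=\mathcal O$.

If $\Omega\ne\mathcal O$, connectedness would make $\xi$ a non-isolated fixed point, and we have just excluded this. So $\Omega=\mathcal O$ in all cases.

Finally let $b=\tb$. Then \eqref{H} defines a first integral $H$ of \eqref{ode}, with $\partial H/\partial W^{(2m-1)}=\pm|\Sn|W'\ne0$ at $\xi$. Since $dH$ vanishes on the flow direction, $H$ can be used as a coordinate on $\mathcal H$. The map $F$ preserves it, and $DF(\xi)$ is hyperbolic in the remaining coordinates. By the implicit function theorem, each nearby level of $H$ contains a fixed point near $\xi$. So $\xi$ is not isolated, and $y-W\to0$.
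\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
If (H3) holds and $\delta\ne0$, use Proposition \ref{diss}. In all other cases (H1) or (H2) holds. By Proposition \ref{rad}, $w$ and $\bar w$ have the same limits along translates. By Proposition \ref{rate} and Theorem \ref{T2} (iii), we can apply Proposition \ref{PB} to $y(t)=\bar w(-t-t_0)$ with $t_0$ large.
\end{proof}

It remains to exclude nonconstant periodic solutions. Dividing by $W_0$, we write \eqref{ode} as $W=\mathcal K*W^p$, where $\mathcal K=A_0K_0$ is a probability density. We first bound the amplitude, using the variation diminishing property of $\mathcal K$, which goes back to Schoenberg \cite{Sch}.

\begin{lem}\label{amp}
If $W$ is a nonconstant positive periodic solution of $W=\mathcal K*W^p$, then $M=\max W$ satisfies $M^{p-1}\le p$.
\end{lem}

\begin{proof}
Write $\Psi\prec g$ if $\{t:c\Psi(t-s)>g(t)\}$ is an interval or empty for all $c>0$ and $s\in\R$. This relation is preserved when both functions are raised to the power $p$.

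It is also preserved when two bounded functions are convolved with $e^{-rt}\mathbf 1_{t>0}$, $r>0$. Indeed, put $D=c\Psi(\cdot-s)-g$. Then $\int_{-\infty}^te^{r\tau}D\,d\tau$ starts from $0$ and is successively nonincreasing, increasing and nonincreasing. So it is positive on an interval. By symmetry, convolution with every factor of $\mathcal K$ preserves the relation.

Let $\Psi_0=e^{-r|t|}$ with $r>\sup|W'/W|$, so that $\Psi_0\prec W$. Define $\Psi_{j+1}$ as a translate of $c_j^{-1}\mathcal K*\Psi_j^p$, normalized by $\max\Psi_{j+1}=\Psi_{j+1}(0)=1$. Each $\Psi_j$ is continuous, integrable and log-concave, and $\Psi_j\prec W$.

Translate $W$ so that $W(0)=M$. As $W$ is analytic, $W(\pm\eta)<M$ for small $\eta>0$. We claim that $W\ge M\Psi_j$. Suppose that this fails at some $t_1$, say $t_1>0$. For small $\eta$ the ratio $M\Psi_j(t+\eta)/W(t)$ exceeds $1$ at $-\eta$ and at $t_1$, but not at $0$. This contradicts $\Psi_j\prec W$.

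It follows that $M=\max\mathcal K*W^p\ge M^pc_j$. Log-concavity gives $\Psi_j(t)^p\ge\Psi_j(pt)$. Hence
$$\int\Psi_{j+1}=c_j^{-1}\int\Psi_j^p\ge\frac{M^{p-1}}p\int\Psi_j .$$
On the other hand, $\Psi_j(\pm\eta)\le W(\pm\eta)/M<1$, and log-concavity bounds $\int\Psi_j$ uniformly. So $M^{p-1}\le p$.
\end{proof}

The next argument is a form of Popov's frequency criterion \cite{Po}.

\begin{pro}\label{popov}
Let $b\ne\tb$, $d=\frac12\max\{b,\tb\}$ and $S=\frac{m(d+1)}{d+m}$. If $p\le9$ and $S\ln p\le6.5$, then every positive periodic solution of \eqref{ode} is constant.
\end{pro}

\begin{proof}
By time reversal assume $b>\tb$. Suppose that $W=\mathcal K*W^p$ is positive, periodic and nonconstant. Put $\tau=\frac{\ln p}{p-1}$ and $\Lambda=\frac{e^{p\tau}-1}{e^\tau-1}$. By Lemma \ref{amp}, $W\le e^\tau$, so $1\le\frac{W^p-1}{W-1}\le\Lambda$ by convexity. Thus
\begin{equation}\label{sector}
(W^p-W)^2\le(\Lambda-1)(W^p-W)(W-1).
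\end{equation}
We have $\Lambda=\sqrt p\,\sinh(p\tau/2)/\sinh(\tau/2)$ and $(\ln\frac{\sinh x}x)'\le\frac x3$. Also $\frac{p+1}{p-1}\ln p$ is increasing. So for $p\le9$,
\begin{equation}\label{nu}
\nu:=\ln\Lambda\le\Big(\frac32+\frac{(p+1)\ln p}{24(p-1)}\Big)\ln p\le1.62\ln p,\qquad \nu\le3.56,\qquad 2S\nu\le21.1 .
\end{equation}

Expand $W-1=\sum c_\omega e^{i\omega t}$. The Fourier coefficients of $W^p-W$ are $Z(\omega)c_\omega$, where $Z(\omega)=L(i\omega)/A_0-1$ and $Z(0)=0$. Since $(W^p-W)W'$ has mean zero, $\sum\omega\im Z\,|c_\omega|^2=0$. Averaging \eqref{sector} therefore gives
$$\sum_{\omega>0}\Theta(\omega)|c_\omega|^2\ge0,\qquad \Theta=(\Lambda-1)(\re Z-\gamma\im Z)-|Z|^2,\qquad\gamma=\frac\omega{b-\tb}.$$
We obtain a contradiction by showing that $\Theta<0$ for all $\omega>0$.

Put $\zeta=\omega^2+i(b-\tb)\omega$ and $\kappa_j=[(b+2j)(\tb+2j)]^{-1}$. Then
$$1+Z=\prod_{j=0}^{m-1}(1+\kappa_j\zeta)=e^{\ell+i\phi},\qquad \ell+i\phi=\sum_j\int_0^{\kappa_j}\frac{\zeta+s|\zeta|^2}{|1+s\zeta|^2}\,ds .$$
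In particular $\phi>0$ and $\ell\ge\gamma\phi$.

\emph{Case 1: $\phi\le\pi$.} Every term of $Z/\zeta=\sum_j\kappa_j\prod_{l<j}(1+\kappa_l\zeta)$ has argument in $[0,\pi]$. So $\im(Z/\zeta)\ge0$, which means $\re Z\le\gamma\im Z$. As $Z\ne0$, we get $\Theta<0$.

\emph{Case 2: $\phi>\pi$.} Put $\psi_j=\arctan\frac\omega{\tb+2j}$. By concavity, $\arctan\frac\omega{b+2j}\ge\frac j{d+j}\psi_j$. Hence
$$\phi\le\sum_j\frac d{d+j}\psi_j,\qquad \ell\ge-\sum_j\ln\cos\psi_j\ge\frac12\sum_j\psi_j^2 .$$
Moreover $\sum_j\frac{d^2}{(d+j)^2}\le\sum_j\frac{d(d+1)}{(d+j)(d+j+1)}=S$. The Cauchy-Schwarz inequality and \eqref{nu} give $\ell\ge\phi^2/(2S)\ge\nu\phi^2/21.1$.

A direct computation shows that
$$e^{-\ell}\Theta=-(\Lambda+1)(1-\cos\phi)-(\Lambda-1)\gamma\sin\phi-\big(e^\ell+\Lambda e^{-\ell}-\Lambda-1\big).$$
By convexity in $\ell$, the last parenthesis is at least $(\Lambda-1)(\ell-\nu)$. Using $\gamma\le\ell/\phi$, we obtain
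$$\frac{e^{-\ell}\Theta}{\Lambda-1}\le\nu\Big(1-\frac{\phi(\phi-|\sin\phi|)}{21.1}\Big)-1+\cos\phi .$$
If the coefficient of $\nu$ is negative, we are done. Otherwise replace $\nu$ by $3.56$.

For $\pi\le\phi\le4.5$ we have $\phi-|\sin\phi|\ge\pi$. So the right side is at most $3.56(1-\pi\phi/21.1)-1+\cos\phi$. This function is convex there, and its values at the two endpoints are less than $-0.1$ and $-0.03$.

For $\phi\ge4.5$ the right side is at most $3.56(1-\phi(\phi-1)/21.1)-1+\cos\phi$. This function is decreasing there, and its value at $4.5$ is less than $-0.3$. Hence $\Theta<0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T4}]
Case (a) is Proposition \ref{diss}. We may therefore assume that (H3) fails. Then $2<d<a$, and so $a\ge\frac52$. By Theorem \ref{T3}, it suffices to check the hypotheses of Proposition \ref{popov}.

In case (b), let $x=m/d<7.5$. By \eqref{H1}, $p\le1+x<9$. Put $\sigma=\frac{1+x}{15+x}\in(\frac1{15},\frac12)$, so that $S=\frac{m+x}{1+x}\le1/\sigma$. The function $\ln(1+x)=\ln\frac{14\sigma}{1-\sigma}$ is concave in $\sigma$ on this interval. Its tangent at $\sigma=\frac15$ gives $\ln p\le0.003+6.25\sigma\le6.5\sigma$.

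In case (c) we use $S\le\frac{m(a+1)}{a+m}$ and $p<1+2m/a$. Suppose first that $m\le10$, and let $x=m/a\le4$. Then $p<1+2x\le9$. Put $\sigma=\frac{1+x}{10+x}\in(\frac1{10},\frac12)$, so that $S\le1/\sigma$. The function $\ln(1+2x)=\ln\frac{19\sigma-1}{1-\sigma}$ is concave in $\sigma$ on this interval. Its tangent at $\sigma=\frac14$ gives $\ln p\le0.01+6.4\sigma\le6.5\sigma$.

Finally, suppose that $m\ge11$ and $n\ge\frac23m^2$. Then $n-2m\ge58$ and $p<2$, and
$$S\ln p\le\frac{m(n-2m+2)}n\cdot\frac{4m}{n-2m}\le6\Big(1+\frac2{58}\Big)<6.5 .$$
This completes the proof.
\end{proof}

\end{document}
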